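\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\Nm}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Generalised Mertens Theorems by Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this note we give a short proof of Lebacque's explicit Mertens theorem
\cite{Leb} for number fields, with and without the Generalised Riemann
Hypothesis (GRH), and for varieties over finite fields. The idea is to expand
$\log\big((s-1)\zeta_K(s)\big)$ in a Taylor series about a large real point and
to evaluate the series at $s=1$. Its sum is the logarithm of the residue. Its
partial sums give both the sum over primes and a harmonic sum, which supplies
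$\log\log x+\gamma$. Its tail is a sum over the zeroes.

The Mertens theorem was extended to global fields by Rosen \cite{Ros}. Lebacque
made the error term uniform in the degree and the genus, and deduced the
generalised Brauer--Siegel theorem of Tsfasman, Vl\u adu\c t and Zykin
\cite{TV,Zyk}. For number fields he starts from the effective prime ideal
theorem of Lagarias and Odlyzko \cite{LO}, sums by parts, and identifies the
constant term by a separate limiting argument. Garcia and Lee found numerical
constants under GRH \cite{GL1}. There are also proofs which avoid the zeroes,
but they lose the uniformity: counting ideals \cite{GL2} gives a constant
involving a power of the discriminant, and Hardy's Tauberian method \cite{HL}
gives an error $o(1)$ for a fixed field. Related approximations to the residue
rest on explicit formulae under GRH \cite{BF,GGLM} or on a uniform Chebotarev
theorem \cite{CLZ}.

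The proof below uses no prime ideal theorem, no explicit formula of Riemann or
Weil, no contour integral and no Tauberian theorem, and the constant term needs
no separate computation. The devices it does use are old. Writing high
derivatives of $\zeta'/\zeta$ as power sums over the zeroes is the starting
point of Tur\'an's method of detecting zeroes \cite{Tur} (see also
\cite{LMO,Tho}), and our weight is the kernel of the Post--Widder inversion
formula \cite[Ch.~VII]{Wid}. The two lemmas on zeroes rest on classical
arguments (compare \cite{LO,Sta}), and we prove them in full. For varieties we
only shorten Lebacque's computation. What we have not found in the literature is
the treatment of number fields by the same computation, which is
Proposition~\ref{key}.

We first fix the notation and state the results. We then prove the Mertens
theorem, and end by recalling how the Brauer--Siegel theorem follows from it.

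\section{Around the zeta functions}

The labels $(NF)$ and $(V)$ refer to number fields and to varieties. Constants
implied by $O$ and $\ll$ are absolute and effective unless a subscript says
otherwise, and $\gamma$ is Euler's constant.

\subsection{Number fields}

Let $K$ be a number field of degree $n=r_1+2r_2$, discriminant $D_K$ and genus
$g=\frac12\log|D_K|$. Let $\Phi_q$ be the number of prime ideals of norm $q$, so
that $\Phi_q\le n$, and let $\varkappa_K$ be the residue of $\zeta_K$ at $1$. Put
\[
\ell(y)=g+n\log(y+2)\qquad(y\ge0).
\]
Besides Minkowski's bound $n\ll g+1$, we need only the standard consequences of
the functional equation \cite{Lan}. The function $(s-1)\zeta_K(s)$ is entire of
order one. Its zeroes $\rho$, always counted with multiplicity, are the
non-trivial ones, which lie in $0\le\Re s\le1$ and are symmetric about the real
axis, and the trivial ones, at most $n$ at each integer $\le0$. For $\Re s>1$ let
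\[
P(s)=\sum_{\rho\text{ non-trivial}}\Re\frac1{s-\rho},
\]
a sum of positive terms. The Hadamard product gives $P=\Re(\xi_K'/\xi_K)$
(see \cite[(9)]{Sta}), where
\[
\xi_K(s)=s(s-1)e^{gs}\big(\pi^{-s/2}\Gamma(s/2)\big)^{r_1}
\big((2\pi)^{-s}\Gamma(s)\big)^{r_2}\zeta_K(s).
\]
Since $(\Gamma'/\Gamma)(z)\ll\log(|z|+2)$ for $\Re z\ge\frac12$, this means that
\begin{equation}\label{had}
P(s)=\Re\frac1{s-1}+\Re\frac{\zeta_K'}{\zeta_K}(s)+O\big(\ell(|s|)\big)
\qquad(\Re s>1).
\end{equation}
As in \cite{Leb}, a real zero $\beta$ with $1-(8g)^{-1}\le\beta<1$ is called
\emph{exceptional}. There is at most one \cite[Lemma~3]{Sta}. The field
$\mathbb Q$ has no real non-trivial zero, and we count it as having no
exceptional zero.

A family $(K_i)$ with $g_i\to\infty$ is \emph{asymptotically exact} if
$r_1(K_i)/g_i$, $r_2(K_i)/g_i$ and all the $\Phi_q(K_i)/g_i$ converge. The last
limits are denoted by $\phi_q$. A field is \emph{almost normal} if it is reached
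from $\mathbb Q$ by a tower of normal extensions.

\subsection{Varieties over a finite field}

Let $X$ be a smooth projective absolutely irreducible variety of dimension
$d\ge1$ over $\mathbb F_r$, with Betti numbers $b_0,\dots,b_{2d}$, and put
$b_X=\max b_i\ge1$. Let $\Phi_{r^m}$ be the number of closed points of degree $m$.
The theorems of Grothendieck and Deligne \cite{Del} give
\begin{equation}\label{del}
\#X(\mathbb F_{r^k})=\sum_{m\mid k}m\Phi_{r^m}
=r^{dk}+\sum_{i=0}^{2d-1}(-1)^i\sum_{j=1}^{b_i}\omega_{i,j}^k\,r^{ik/2},
\qquad|\omega_{i,j}|=1.
\end{equation}
Put $Z(X,t)=\exp\sum_{k\ge1}\#X(\mathbb F_{r^k})t^k/k$, and let $\varkappa_X$ be
the residue of $Z(X,r^{-s})$ at $s=d$. A family $(X_i)$ with $r$ and $d$ fixed
is asymptotically exact if $b_{X_i}\to\infty$ and each
$\Phi_{r^m}(X_i)/b_{X_i}$ has a limit $\phi_{r^m}$.

\section{The Mertens theorem and its Brauer--Siegel corollaries}

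Define the error terms $E_K$ and $E_X$ by
\begin{align*}
(NF)&&\sum_{q\le x}\Phi_q\log\frac q{q-1}
&=\log\log x+\gamma+\log\varkappa_K+E_K(x),\\
(V)&&\sum_{m\le N}\Phi_{r^m}\log\frac{r^{dm}}{r^{dm}-1}
&=\log N+\gamma+\log(\varkappa_X\log r)+E_X(N).
\end{align*}
The following two statements contain Theorems 6 and 7 of \cite{Leb}. The product
form \cite[Theorem~5]{Leb} follows on taking exponentials.

\begin{theo}\label{unc}
There is an effective absolute constant $c_1$ such that, for every number field
$K$ and every $x\ge2$ with $\log x\ge g^2$,
\[
(NF)\qquad|E_K(x)|\le\frac{c_1}{\log x}+\frac2{(1-\beta)\log x}.
\]
The second term is present only if $K$ has an exceptional zero $\beta$.
\end{theo}

The range obtained in \cite{Leb} is the smaller one $\log x\ge Cng^2$. In the
arXiv statement it is misprinted as $x\ge Cng^2$: the proof there assumes the
logarithmic condition, called $(C1)$, and the application takes
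$x\ge e^{Cng^2}$. We make no claim about the misprinted range.

\begin{theo}\label{grh}
For all $x\ge2$, assuming \emph{GRH} for $\zeta_K$, and for all integers $N\ge1$,
\begin{align*}
(NF\text{-}GRH)&&E_K(x)&\ll\frac{g+n\log x}{\sqrt x},\\
(V)&&|E_X(N)|&\le\frac1N+30\,b_X\frac{r^{-N/2}}N.
\end{align*}
\end{theo}

As Lebacque showed, these estimates have the following consequences.

\begin{coro}\label{bs}
In an asymptotically exact family of almost normal number fields,
$\log\varkappa_{K_i}/g_i$ tends to $\sum_q\phi_q\log\frac q{q-1}$.
\end{coro}

\begin{coro}\label{ebs}
In an asymptotically exact family of number fields satisfying \emph{GRH}, or of
varieties, the ratio $\log\varkappa_{K_i}/g_i$, respectively
$\log\varkappa_{X_i}/b_{X_i}$, has a finite limit $\kappa$, and
\begin{align*}
(NF\text{-}GRH)&&\sum_{q\le x}\phi_q\log\frac q{q-1}
&=\kappa+O\Big(\frac{\log x}{\sqrt x}\Big),\\
(V)&&\sum_{m\le N}\phi_{r^m}\log\frac{r^{dm}}{r^{dm}-1}
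&=\kappa+O\Big(\frac{r^{-N/2}}N\Big).
\end{align*}
\end{coro}

\section{Proof of the Mertens theorem}

\subsection{The case of number fields}

Let $x\ge2$, let $N\ge2$ be an integer to be chosen later, and put
\[
L=\log x,\qquad T=\frac NL,\qquad\alpha_\rho=\frac T{T+1-\rho}.
\]
Here $\rho$ runs over all the zeroes of $\zeta_K$, trivial or not. As
$\Re\rho\le1$ and $\rho\ne1$, we have $|\alpha_\rho|<1$. Both estimates for $E_K$
come from the following inequality.

\begin{prop}\label{key}
\[
|E_K(x)|\le\frac2L\sum_\rho\frac{|\alpha_\rho|^{N-1}}{|1-\rho|}
+\frac{2nL}{\sqrt N}+\frac{3n}{\sqrt x}+\frac1N.
\]
\end{prop}

\begin{proof}
Write $\log\zeta_K(1+z)=\sum_{m\ge2}w_mm^{-z}$ for $\Re z>0$. Then
$w_m=\sum_{\Nm\pg^j=m}1/(jm)$, and $0\le w_m\le n/m$ because at most $n$ prime
ideals lie above a rational prime. For $|t|<1$ we get
\[
\log\zeta_K(1+T-Tt)=\sum_{k\ge0}a_kt^k,\qquad
a_k=\sum_mw_m\,m^{-T}\frac{(T\log m)^k}{k!}.
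\]
We evaluate $\sum_{k<N}a_k$ in two ways.

\emph{By the zeroes.} The function $F(t)=(1-t)\zeta_K(1+T-Tt)$ is entire of order
one, and $F(1)=\varkappa_K/T$. Its zeroes $1/\alpha_\rho$ lie outside the closed
unit disc, so the Taylor series of $\log F$ at $0$ converges at $t=1$. The
coefficient of $t^k$ in this series is $a_0$ for $k=0$ and $a_k-1/k$ for
$k\ge1$. For $k\ge2$ it also equals $-\sum_\rho\alpha_\rho^k/k$, by the Hadamard
factorisation
$F(t)=F(0)e^{Bt}\prod_\rho(1-\alpha_\rho t)e^{\alpha_\rho t}$. Putting $t=1$, we
find
\begin{equation}\label{taylor}
\sum_{k<N}a_k=\sum_{k=1}^{N-1}\frac1k+\log\frac{\varkappa_K}T
+\sum_\rho\sum_{k\ge N}\frac{\alpha_\rho^k}k.
\end{equation}
The double sum converges absolutely, since $\sum|\alpha_\rho|^2<\infty$ and
$\max|\alpha_\rho|<1$.

The harmonic sum is within $1/N$ of $\log N+\gamma$, and $N/T=L$. So the first
two terms on the right are within $1/N$ of $\log L+\gamma+\log\varkappa_K$, which
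is the main term of the theorem. For the last term, note that when $|\alpha|<1$,
\[
\Big|(1-\alpha)\sum_{k\ge N}\frac{\alpha^k}k\Big|
=\Big|\frac{\alpha^N}N-\sum_{k>N}\frac{\alpha^k}{k(k-1)}\Big|
\le\frac{2|\alpha|^N}N.
\]
As $1-\alpha_\rho=\alpha_\rho(1-\rho)/T$, the zero $\rho$ contributes at most
$2|\alpha_\rho|^{N-1}/(L|1-\rho|)$ to \eqref{taylor}.

\emph{By the primes.} Let $S(u)=\sum_{\log m\le u}w_m$. The function
$h(u)=T^Nu^{N-1}e^{-Tu}/(N-1)!$ is a probability density on $(0,\infty)$ with
mean $L$ and variance $L^2/N$, and
$\int_v^\infty h=e^{-Tv}\sum_{k<N}(Tv)^k/k!$. Hence
\[
\sum_{k<N}a_k=\sum_mw_m\int_{\log m}^\infty h(u)\,du=\int_0^\infty S(u)h(u)\,du.
\]
The bound $w_m\le n/m$ gives, for $u\ge0$,
\[
|S(u)-S(L)|\le n\big(e^{-\min(u,L)}+|u-L|\big)\le n\big(x^{-1}+2|u-L|\big).
\]
By the Cauchy--Schwarz inequality, $\sum_{k<N}a_k$ is therefore within
$n/x+2nL/\sqrt N$ of $S(L)$. Finally,
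\begin{align*}
0\le\sum_{q\le x}\Phi_q\log\frac q{q-1}-S(L)
&=\sum_{q\le x}\Phi_q\sum_{j:\,q^j>x}\frac1{jq^j}\\
&\le n\sum_{q\ge2}\min\Big(\frac1x,\frac1{q^2}\Big)\le\frac{2n}{\sqrt x},
\end{align*}
because the inner sum starts at some $j_0\ge2$ and is at most $q^{-j_0}$. Adding
up the errors proves the proposition.
\end{proof}

It remains to bound the sum over the zeroes.

\begin{lemma}\label{sum}
Suppose that $T\ge\max(2,L)$ and $0<\delta\le\frac12$. Then
\[
\sum_{|T+1-\rho|\ge T+\delta}\frac{|\alpha_\rho|^{N-1}}{|1-\rho|}
\ll\frac{x^{-\delta}}\delta\,\ell(T)\log T.
\]
\end{lemma}

\begin{proof}
For these zeroes $|1-\rho|\ge\delta$, so that $|2-\rho|\le2|1-\rho|/\delta$. Also
$|\alpha_\rho|^{N-2}\le(1+\delta/T)^{2-N}\ll x^{-\delta}$, since
$N\log(1+\delta/T)\ge\delta L-\delta^2L/(2T)\ge\delta L-1$. It is thus enough to
bound $\sum_\rho|\alpha_\rho|/|2-\rho|$.

Let $R\ge1$. As $\zeta_K'/\zeta_K<0$ on $(1,\infty)$, \eqref{had} gives
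$P(R+1)\ll\ell(R)$. Each non-trivial zero with $|\Im\rho|\le R$ contributes at
least $1/(5R)$ to $P(R+1)$. Allowing for the trivial zeroes, we see that
$O(R\,\ell(R))$ zeroes satisfy $|2-\rho|\le R$. Every zero has $|2-\rho|\ge1$ and
$|\alpha_\rho|\le\min(1,T/|2-\rho|)$. Splitting into the ranges
$2^j\le|2-\rho|<2^{j+1}$, we obtain
\[
\sum_\rho\frac{|\alpha_\rho|}{|2-\rho|}
\ll\sum_{j\ge0}\min(1,2^{-j}T)\,\ell(2^j)\ll\ell(T)\log T.\qedhere
\]
\end{proof}

\subsubsection*{End of the proof under GRH}
Take $N=\lceil x^2\rceil$. Then $T\ge x\ge\max(2,L)$ and $\log(T+2)\ll L$. Every
zero has $\Re\rho\le\frac12$, so Lemma~\ref{sum} with $\delta=\frac12$ covers all
of them. Proposition~\ref{key} gives
\[
E_K(x)\ll\frac{g+nL}{\sqrt x}+\frac{nL}x+\frac n{\sqrt x}
\ll\frac{g+n\log x}{\sqrt x},
\]
which is the first part of Theorem~\ref{grh}.\qed

\medskip
Without GRH we use de la Vall\'ee Poussin's zero-free region instead. Keeping a
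zero together with its conjugate avoids a separate discussion of small
ordinates.

\begin{lemma}\label{free}
There is an effective absolute constant $0<c\le\frac18$ such that every
non-exceptional zero satisfies $\Re\rho\le1-c/\ell(|\Im\rho|)$.
\end{lemma}

\begin{proof}
For real zeroes this follows from the definition. Let $\rho=\sigma+i\tau$ with
$\tau\ne0$, and write $\ell=\ell(|\tau|)$. For $0<\eta\le1$ and $j=0,1,2$ put
\[
s_j=1+\eta+ij\tau,\qquad p_j=\frac{\eta^2}{\eta^2+j^2\tau^2},\qquad
\lambda=1+\eta-\sigma\ge\eta.
\]
Then $\Re\frac1{s_j-1}=p_j/\eta$ and
$\Re\frac1{\lambda\pm ij\tau}\ge p_j/\lambda$. The zeroes $\rho$ and $\bar\rho$
alone give $P(s_0)\ge2p_1/\lambda$ and $P(s_1)\ge(1+p_2)/\lambda$, while
$P(s_2)\ge0$. Now apply \eqref{had} to $3P(s_0)+4P(s_1)+P(s_2)$. The terms in
$\zeta_K'/\zeta_K$ have sum $\le0$, by the Euler product and the inequality
$3+4\cos\theta+\cos2\theta\ge0$. Hence, for an effective absolute $A\ge1$,
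\[
\frac{4+6p_1+4p_2}\lambda\le\frac{3+4p_1+p_2}\eta+A\ell.
\]
Dividing by $1+\frac43p_1+\frac13p_2\ge1$, we get $4/\lambda\le3/\eta+A\ell$. The
choice $\eta=1/(2A\ell)$ yields $1-\sigma=\lambda-\eta\ge1/(14A\ell)$.
\end{proof}

\subsubsection*{End of the proof without GRH}
Assume that $L\ge g^2$, so that $n\ll g+1\ll\sqrt L$. Take
$N=\lceil(2L)^6\rceil$. The last three terms in Proposition~\ref{key} are then
$O(1/L)$. Moreover $64L^5\le T\le128L^5$, whence $T\ge\max(2,L)$ and
$\ell(T)\ll\sqrt L\log2L$.

Put $\delta=c/\ell(T)\le\frac18$. Every non-exceptional zero satisfies
$|T+1-\rho|\ge T+\delta$. This follows from Lemma~\ref{free} if $|\Im\rho|\le T$,
and from $|T+1-\rho|\ge\sqrt2\,T$ otherwise. By Lemma~\ref{sum}, these zeroes
contribute to $\sum_\rho|\alpha_\rho|^{N-1}/|1-\rho|$ an amount
\[
\ll L(\log2L)^3\exp\Big(-\frac{c'\sqrt L}{\log2L}\Big)\ll1,
\]
where $c'>0$ is absolute and effective. An exceptional zero $\beta$ contributes
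at most $1/(1-\beta)$. Proposition~\ref{key} now gives Theorem~\ref{unc}.\qed

\subsection{The case of varieties}

Here the zeta function is a power series from the start. Put $b=b_X$ and
$\nu_k=r^{-dk}\#X(\mathbb F_{r^k})$. By \eqref{del},
\[
|\nu_k-1|\le b\sum_{j\ge1}r^{-jk/2}\le4b\,r^{-k/2},\qquad\nu_k\le4b.
\]
So the series $\log\big((1-t)Z(X,r^{-d}t)\big)=\sum_{k\ge1}(\nu_k-1)t^k/k$
converges beyond the unit circle. Writing $t=r^{d-s}$ shows that its value at
$t=1$ is $\log(\varkappa_X\log r)$. The analogue of \eqref{taylor} is therefore
\[
\sum_{k\le N}\frac{\nu_k}k=\sum_{k\le N}\frac1k+\log(\varkappa_X\log r)
-\sum_{k>N}\frac{\nu_k-1}k.
\]
On the other hand, expanding the logarithms gives
\[
\sum_{m\le N}\Phi_{r^m}\log\frac{r^{dm}}{r^{dm}-1}
=\sum_{k\le N}\frac{\nu_k}k
+\sum_{k>N}\frac{r^{-dk}}k\sum_{m\mid k,\ m\le N}m\Phi_{r^m}.
\]
In the last sum $m\le k/2$ and $m\Phi_{r^m}\le r^{dm}\nu_m\le4b\,r^{dm}$, so the
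sum over $m$ is at most $8b\,r^{dk/2}$. The harmonic sum is within $1/N$ of
$\log N+\gamma$, and we conclude that
\[
|E_X(N)|\le\frac1N+\frac{12b}N\sum_{k>N}r^{-k/2}
\le\frac1N+30\,b\,\frac{r^{-N/2}}N.
\]
This completes the proof of Theorem~\ref{grh}.\qed

\section{Proof of the Brauer--Siegel corollaries}

These deductions follow \cite{Leb}. The results quoted in this section play no
part in the proofs above.

\subsection{Without GRH}

In every asymptotically exact family one has the inequality of Tsfasman and
Vl\u adu\c t \cite{TV},
\[
\limsup_i\frac{\log\varkappa_{K_i}}{g_i}\le\sum_q\phi_q\log\frac q{q-1}<\infty.
\]
For the lower bound, apply Theorem~\ref{unc} to $K_i$ with
$\log x=L_i=\max\big(g_i^2,(1-\beta_i)^{-1}\big)$, or with $L_i=g_i^2$ if $K_i$
has no exceptional zero $\beta_i$. The error term is $O(1)$. For fixed $y$ and
large $i$ we thus have
\[
\log\varkappa_{K_i}\ge\sum_{q\le y}\Phi_q(K_i)\log\frac q{q-1}-\log L_i-O(1).
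\]
If $\log L_i=o(g_i)$, Corollary~\ref{bs} follows on dividing by $g_i$ and letting
first $i$ and then $y$ tend to infinity.

To check this condition we may assume that $1-\beta_i\le(32g_i)^{-1}$. By a
theorem of Stark \cite{Sta}, such a zero of an almost normal field is also a zero
of $\zeta_{k_i}$ for a quadratic subfield $k_i$. Siegel's theorem
\cite[Ch.~21]{Dav} then gives
$1-\beta_i\gg_\varepsilon|D_{k_i}|^{-\varepsilon}\ge e^{-2\varepsilon g_i}$ for
every $\varepsilon>0$, with an ineffective constant. Hence
$\log L_i=o(g_i)$.\qed

\subsection{Under GRH, and for varieties}

Fix $x\ge2$ and divide the first estimate of Theorem~\ref{grh} by $g_i$. By
Minkowski's bound,
\[
\limsup_i\Big|\frac{\log\varkappa_{K_i}}{g_i}
-\sum_{q\le x}\phi_q\log\frac q{q-1}\Big|\ll\frac{\log x}{\sqrt x}.
\]
The upper and lower limits of $\log\varkappa_{K_i}/g_i$ are therefore finite and
differ by $O(x^{-1/2}\log x)$ for every $x$. So they are equal, and the same
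inequality gives the stated error term. For varieties, fix $N$, divide by
$b_{X_i}$ and argue in the same way. This proves Corollary~\ref{ebs}.\qed

\end{document}
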